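\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Observation}{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Asymptotically Exact Multiflow-Multicut Gaps\\ for Vertex Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The multiflow-multicut gap compares the cheapest way to disconnect a set of source-sink pairs with the largest flow between them. For general graphs and for graphs excluding a large minor, it has been known only up to constant factors. We determine it asymptotically exactly when the capacities are on the vertices. It is $(2+o(1))\ln n$ with $n$ terminals, $(2+o(1))\ln t$ for treewidth or genus $t$, and $(4+o(1))\ln r$ for $K_r$-minor-free graphs. The same proofs determine the optimal padding parameter in the theorems of Bartal and of Conroy and Filtser: it is $(4+o(1))\ln n$ for $n$-point metrics and $(8+o(1))\ln r$ for $K_r$-minor-free graphs. For edge capacities we prove upper bounds of half the vertex values. These are tight within a factor of $1.56$, and lowering any of them by four percent would improve the leading constant of the Moore bound for cubic graphs.
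\end{abstract}

\section{Introduction}

Consider an undirected graph with $k$ source-sink pairs and with capacities on its edges or on its vertices. A \emph{multicut} is a set of edges, or of vertices, that meets every source-sink path. A \emph{multiflow} is a fractional packing of such paths within the capacities. No multiflow exceeds the capacity of a multicut, and the worst ratio between the two optima is the \emph{multiflow-multicut gap}.

Garg, Vazirani and Yannakakis~\cite{GVY96} proved that the gap is $\Theta(\log k)$. The best upper bound we know of is $2H_k\sim2\ln k$. It comes from the rounding of C\u{a}linescu, Karloff and Rabani~\cite{CKR} and holds for both kinds of capacities. For $K_r$-minor-free graphs, a line of work~\cite{KPR,FT,AGGNT} led to the bound $\Theta(\log r)$ of Conroy and Filtser~\cite{CF}. Logarithmic bounds in the genus~\cite{LS} and in the treewidth~\cite{FIKMZ,FFIKLMZ} were known earlier. None of these results identifies the leading constant.

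Exact answers are scarce. With edge capacities, the gap of trees is $2$~\cite{GVY97}. Kalantarzadeh and Kumar~\cite{KK} showed that the gap of cactus graphs is at least $16/7$. They pointed out that the general theorems lose large constant factors, and asked for tight results on cactus, series-parallel and planar graphs. We study the same question at the other end of the hierarchy of minor-closed classes, where the excluded minor is large. There we find the true constant for vertex capacities, and confine it to a short interval for edge capacities.

\subsection{Related Work: Padded Decompositions}

The \emph{padding parameter} $\beta$ of a class of graphs is the least number with the following property. For every graph in the class, all positive edge lengths and every $\Delta>0$, there is a random partition into sets of diameter at most $\Delta$ that splits each ball of radius $R$ with probability at most $\beta R/\Delta$. This parameter controls many bounds on flows, metric embeddings and Lipschitz extension; see~\cite{CF}. It is $\Theta(\log n)$ for $n$-vertex graphs by Bartal~\cite{Bartal}, and $\Theta(\log r)$ for $K_r$-minor-free graphs by~\cite{CF}. Some papers require the ball to stay whole with probability $e^{-\beta R/\Delta}$. That requirement is stronger, so our lower bounds apply to it too.

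\section{Preliminaries}

Graphs are finite and simple, and edge lengths are positive. We write $d_G$ for the shortest-path distance. Balls are closed, and balls and diameters refer to $d_G$. In contrast, $\|S\|$ denotes the diameter of the induced graph $G[S]$, which is infinite if $G[S]$ is disconnected. A partition \emph{splits} $S$ if no part contains $S$. We put $[h]=\{1,\dots,h\}$, $y_+=\max\{y,0\}$ and $\langle y\rangle=\min\{1,y_+\}$. In upper bounds we treat each component separately, so we may assume that $G$ is connected.

\subsection{Linear Programming Relaxation}

Let $c$ denote the capacities. By duality, the maximum multiflow equals
\begin{equation}\label{eq:lp}
\OPT_{LP}=\min\Big\{\sum_a c(a)x(a)\ :\ x\ge0,\ \ x(P)\ge1\text{ for every source-sink path }P\Big\}.
\end{equation}
Here $a$ ranges over the edges or over the vertices. In the vertex version, $x(P)$ includes the ends of $P$. The minimum capacity of a multicut is $\OPT_{IP}$. The sources and sinks are the \emph{terminals}.

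\begin{Definition}
For a class of instances, $\alpha_e$ is the least $\alpha$ such that $\OPT_{IP}\le\alpha\cdot\OPT_{LP}$ for all edge capacities. The number $\alpha_v$ is defined in the same way for vertex capacities.
\end{Definition}

\section{Our Results and Techniques}

We consider four classes, each with a parameter $N$ that tends to infinity:
\begin{enumerate}
\item[(i)] graphs with at most $N$ vertices;
\item[(ii)] graphs of treewidth at most $N$;
\item[(iii)] graphs of genus at most $N$;
\item[(iv)] $K_r$-minor-free graphs, with $N=r^2$.
\end{enumerate}

\begin{Theorem}\label{thm:vertex}
In each of these classes, $\alpha_v=(2+o(1))\ln N$ and $\beta=(4+o(1))\ln N$. The formula for $\alpha_v$ also holds for arbitrary instances with at most $N$ terminals.
\end{Theorem}

Thus the classical bound $2\ln N$ is asymptotically optimal for vertex capacities. For edge capacities it is not.

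\begin{Theorem}\label{thm:edge}
In each of these classes, and for instances with at most $N$ terminals,
\[
\Big(\frac{4}{9\ln2}-o(1)\Big)\ln N\ \le\ \alpha_e\ \le\ (1+o(1))\ln N .
\]
In particular, the gap with $k$ pairs is at most $(1+o(1))\ln k$. If the upper bound holds in any of these classes with a leading constant below $\frac{2}{3\ln2}=0.961\ldots$, then there is $b<2$ such that all large cubic graphs on $n$ vertices have girth at most $b\log_2n$.
\end{Theorem}

Here $4/(9\ln 2)=0.641\ldots$. The Moore bound gives girth at most $(2+o(1))\log_2n$, and to our knowledge it is open whether this $2$ can be lowered.

The lower bound in Theorem~\ref{thm:vertex} has two ingredients. The first is a base graph whose main vertices are the $j$-cliques of a random graph. A move replaces one vertex of a clique. Typical cliques are at least $2j-1$ moves apart, although they have only $j$ vertices to replace. The second ingredient is a high Cartesian power. We show that every set of small expansion in the power contains a set most of whose marginals are smooth, and that smooth distributions on the base graph produce distant cliques. Kalantarzadeh and Kumar~\cite{KK} also use many copies of a graph to force structure on its decompositions. Their operation is the $1$-sum, while ours is the Cartesian product.

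The upper bounds rest on a structural result, Theorem~\ref{thm:structure}. At a cost negligible next to $\log r$, a $K_r$-minor-free graph can be cut into pieces that are each covered by $O(r^2\log r)$ tiny balls. Only the rounding inside these pieces contributes to the leading term. We analyze that rounding in Section~\ref{sec:sdd} and prove the structural result in Section~\ref{sec:structure}. Sections~\ref{sec:lower} and~\ref{sec:edge} contain the lower bounds and can be read on their own.

\section{The Integrality Gap and Small Diameter Decompositions}\label{sec:sdd}

\begin{Definition}
A random partition of $P\subseteq V(G)$ has \emph{rate} $\rho$ if it splits every $S\subseteq P$ with probability at most $\rho\|S\|$. It has \emph{edge rate} $\rho$ if this holds whenever $S$ is an edge. The set $P$ is \emph{$(N,\eps)$-covered} if it lies in the union of at most $N$ balls of $G$ of radius $\eps$.
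\end{Definition}

The next facts follow directly from the definition.

\begin{Observation}\label{obs}
Rates add when each part of a random partition is refined with fresh randomness, and so do edge rates. Suppose that a function varies by at most $\lambda\|S\|$ on each $S\subseteq P$. Then cutting $P$ at a threshold uniform in an interval of length $b$ has rate $\lambda/b$. So does cutting at all points of a uniformly shifted copy of $b\mathbb Z$.
\end{Observation}

We use the standard passage from partitions to multicuts.

\begin{Lemma}\label{lem:round}
Consider a class of instances closed under subdividing edges, adding pendant edges and moving terminals. Suppose that, for all lengths that put each pair at distance at least $1$, some random partition of rate $\rho$ and edge rate $\rho'$ always separates all pairs. Then $\alpha_v\le\rho$ and $\alpha_e\le\rho'$.
\end{Lemma}

\begin{proof}
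Let $x$ be feasible for~\eqref{eq:lp}. After an arbitrarily small increase, $x>0$. For edge capacities, use $x$ as the lengths and delete the split edges.

For vertex capacities, subdivide every edge once and attach a pendant vertex $v'$ to each original vertex $v$. Give all edges at $v$ length $x(v)/2$. Replace each pair $(s,t)$ by $(s',t')$, which is at distance at least $1$. Delete $v$ if the partition splits the set consisting of $v$ and its new neighbors. This has probability at most $\rho\,x(v)$. A surviving $s$--$t$ path would put $s'$ and $t'$ in one part, so the deleted vertices form a multicut.
\end{proof}

\subsection{Small Diameter Decompositions for Covered Sets}

We round with exponential clocks~\cite{BNS13,MPX}. Give each point $v$ a nonzero vector $w(v)\in\mathbb R_{\ge0}^I$, where $I$ is finite. Draw independent exponential variables $E_c$ of mean $1$ for $c\in I$. The point $v$ \emph{chooses} the index $c$ that minimizes $E_c/w_c(v)$, and points with the same choice form a part.

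\begin{Lemma}\label{lem:clock}
\begin{enumerate}
\item[(a)] Let $w_c^+$ and $w_c^-$ be the maximum and minimum of $w_c$ on a finite set $S$. Then $S$ is split with probability at most $\sum_c(w_c^+-w_c^-)/\sum_cw_c^+$.
\item[(b)] If $w(u),w(v)$ are positive and $|\ln(w_c(v)/w_c(u))|\le a$ for all $c$, then $\{u,v\}$ is split with probability at most $a/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) All of $S$ chooses $c$ if $E_c/w_c^-<E_b/w_b^+$ for every $b\ne c$. This has probability at least $w_c^-/\sum_bw_b^+$. Sum over $c$.

(b) Put $p_c=w_c(u)/\sum_bw_b(u)$ and $Y_c=\ln(w_c(v)/w_c(u))$. Both points choose $c$ exactly when $E_b>E_c(p_b/p_c)\max\{1,e^{Y_b-Y_c}\}$ for all $b\ne c$. The probability of this is $p_c/\sum_bp_b\max\{1,e^{Y_b-Y_c}\}$, a formula also found in~\cite{MJ}. Let $Y,Y'$ be independent copies of $Y_c$ with $c\sim p$. By Jensen's inequality, the points agree with probability at least
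\[
\frac1{\E\max\{1,e^{Y'-Y}\}}\ \ge\ \frac1{1+e^{2a}\,\E(Y'-Y)_+}.
\]
Moreover $\E(Y'-Y)_+=\int_{-a}^a\Pr[Y\le y]\Pr[Y>y]\,dy\le a/2$. So they disagree with probability at most $e^{2a}a/2$. Now interpolate geometrically from $w(u)$ to $w(v)$ in $m$ steps. The union bound gives $e^{2a/m}a/2$, and we let $m\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:covered}
Let $N$ be large and $0<\eps\le1/8$. Every $(N,\eps)$-covered set has a random partition into sets of diameter less than $1$, with rate $\rho$ and edge rate $\rho/2$, where
\[
\rho=(2+O(\eps))\ln N+O(\ln\ln N).
\]
\end{Lemma}

\begin{proof}
Put $\lambda=\ln(2N\ln^2N)/(\frac12-2\eps)$. For each center $c$ use the weight $w_c(v)=e^{-\lambda d_G(v,c)}$. On a set $S$ we have $w_c^-\ge e^{-\lambda\|S\|}w_c^+$, so Lemma~\ref{lem:clock} gives rate $\lambda$ and edge rate $\lambda/2$.

Condition on the event that all $E_c$ lie in $[1/(N\ln N),\,2\ln N]$. It fails with probability at most $1/\ln N+1/N$, so both rates grow by a factor $1+O(1/\ln N)$. Comparing the center chosen by $v$ with its nearest center, we see that the former is within distance $\eps+\ln(2N\ln^2N)/\lambda=\frac12-\eps$ of $v$.
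\end{proof}

Suppose that an instance has at most $N$ terminals. Put $\eps=(\ln N)^{-1/2}$, and cut at a uniform distance in $(0,\eps)$ from the set of terminals. This has rate $1/\eps$. The outer part has no terminals, and Lemma~\ref{lem:covered} applies to the inner part. Lemma~\ref{lem:round} now gives
\begin{equation}\label{eq:terminals}
\alpha_v\le2\ln N+O(\sqrt{\ln N}),\qquad \alpha_e\le\ln N+O(\sqrt{\ln N}).
\end{equation}

\section{A Structural Result for Minor-Free Graphs}\label{sec:structure}

\begin{Theorem}\label{thm:structure}
Let $r$ and $t$ be large, and let $\eps>0$. Every $K_r$-minor-free graph has a random partition of rate $O((\log\log r)^3/\eps)$ into $(O(r^2\log r),\eps)$-covered sets. Every graph of treewidth at most $t$ has a random partition of rate $O((\log\log t)^3/\eps)$ into $(O(t\log t),\eps)$-covered sets.
\end{Theorem}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:vertex} and~\ref{thm:edge}, given Theorem~\ref{thm:structure}]
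A graph of genus $N$ excludes $K_r$ as a minor for some $r=O(\sqrt N)$. Take $\eps=(\ln N)^{-1/2}$. In each of the four classes we obtain a partition of rate $o(\ln N)$ into $(O(N\log N),\eps)$-covered sets. Refine it by Lemma~\ref{lem:covered}. The parts now have diameter less than $1$, the rate is $(2+o(1))\ln N$, and the edge rate is $(1+o(1))\ln N$. Lemma~\ref{lem:round} bounds the gaps in classes (ii)--(iv), and~\eqref{eq:terminals} covers class~(i). A ball $S$ of radius $R$ has $\|S\|\le2R$, so scaling the lengths gives $\beta\le(4+o(1))\ln N$.
\end{proof}

\subsection{Choosing a Level Cheaply}

Lemma~\ref{lem:covered} pays about $\log h$ to choose among $h$ centers. Choosing among $h$ \emph{ordered} options is much cheaper. The next proof adapts the recursion of Beimel, Nissim and Stemmer~\cite{BeNS} for private quasi-concave optimization.

\begin{Lemma}\label{lem:select}
Suppose that each $v$ in a finite set $P$ has a sequence $1=f_0(v)\ge\dots\ge f_h(v)=0$. For $S\subseteq P$, let $\osc(S)=\max_{u,v\in S}\max_i|f_i(u)-f_i(v)|$. There is a random map $\tau:P\to[h]$ that always satisfies
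\[
f_{\tau(v)-1}(v)>0\qquad\text{and}\qquad f_{\tau(v)}(v)<1,
\]
and is nonconstant on each $S$ with probability at most $\kappa(h)\osc(S)$, where $\kappa(h)=O(6^{\log^*h})$.
\end{Lemma}

\begin{proof}
Put $q_v(t)=\min\{1,\,2f_{t-1}(v),\,2-2f_t(v)\}$ for $t\in[h]$, and $q_v(t)=0$ for other integers. We must choose $t$ with $q_v(t)>0$. The function $q_v$ attains the value $1$, at the first $t$ with $f_t(v)\le1/2$. Its positive superlevel sets are intervals. Each $q_v(t)$ varies by at most $2\osc(S)$ over $v\in S$. For $h\le2$, clocks with weights $q_v$ give $\kappa(h)=4$.

Let $h\ge3$ and $h'=\lfloor\log_2h\rfloor+1<h$. For $0\le i\le h'$, let $L_i(v)$ be the maximum of $\min_{t\in J}q_v(t)$ over the intervals $J$ of $2^i$ integers. This sequence is nonincreasing from $1$ to $0$. Apply induction to the sequences $\langle3L_i(v)-1\rangle$. We obtain indices $i=i(v)$ with $L_{i-1}(v)>1/3$ and $L_i(v)<2/3$. They are nonconstant on $S$ with probability at most $6\kappa(h')\osc(S)$. With $m=2^{i(v)-1}$, let $v$ choose $\tau(v)$ using fresh clocks and the weights
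\[
w_t(v)=\min\Big\{q_v(t),\ \Big(\max_{|s-t|<m}q_v(s)-\tfrac23\Big)_+\Big\}.
\]
The interval $\{q_v>1/3\}$ has at least $m$ points and contains a maximizer of $q_v$. Hence at least $m$ weights are at least $1/3$.

Suppose that $i(v)$ is constant on $S$ and $\osc(S)\le1/6$. Fix $u\in S$ and $t^*$ with $q_u(t^*)=1$. For every $v\in S$, the interval $\{q_v\ge2/3\}$ contains $t^*$ and has fewer than $2m$ points. So $w_t(v)=0$ unless $|t-t^*|<3m$. By Lemma~\ref{lem:clock}(a), $S$ is split with probability at most $6m\cdot2\osc(S)/(m/3)=36\osc(S)$. This bound is trivial if $\osc(S)>1/6$. We may therefore take $\kappa(h)=6\kappa(h')+36$. The recursion has depth $\log^*h+O(1)$.
\end{proof}

To make $h$ independent of the size of the graph, we use a layering argument in the manner of Dvo\v{r}\'ak and Sereni~\cite{DS}. Two vertices of a digraph are \emph{adjacent} if an arc joins them in either direction.

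\begin{Lemma}\label{lem:rank}
Let $Q$ be an acyclic digraph in which each vertex has at most $w$ out-neighbors, and these are pairwise adjacent. For every integer $a\ge2$, there is a random map $\rk:V(Q)\to[a^w]$ with $\Pr[\rk(v)\ge\rk(u)]\le1/a$ for each arc $u\to v$.
\end{Lemma}

\begin{proof}
We use induction on $w$; the case $w=0$ is trivial. Assume that $Q$ is connected. Choose a sink $o$, and let $\ell(u)$ be the undirected distance from $u$ to $o$. Two arcs of a shortest path cannot leave the same vertex, because their heads would be adjacent. Hence every shortest path to $o$ is directed towards $o$. In particular, each $u\ne o$ has an out-neighbor $u'$ with $\ell(u')=\ell(u)-1$. Any other out-neighbor $v$ is adjacent to $u'$, so $\ell(v)\in\{\ell(u)-1,\ell(u)\}$.

Each level set of $\ell$ thus induces a digraph of the same kind with out-degrees at most $w-1$. Induction gives a map $\rk'$ on each level. Take $\sigma$ uniform in $[a]$ and put
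\[
\rk(u)=a^{w-1}\big((\ell(u)+\sigma)\bmod a\big)+\rk'(u).
\]
Arcs within a level are handled by induction. An arc $u\to v$ between levels fails only if $a$ divides $\ell(u)+\sigma$.
\end{proof}

\subsection{Covering with Polynomially Many Balls}

An \emph{elimination partition} of $G$ is a partition of $V(G)$ into \emph{supernodes}, arranged in a rooted forest so that every edge between different supernodes joins an ancestor to a descendant. The \emph{domain} $\dom(\eta)$ is the union of $\eta$ and its descendants, and $d_\eta$ is the distance in $G[\dom(\eta)]$. An edge leaving $\dom(\eta)$ ends in a proper ancestor $\zeta$ of $\eta$; we then say that $\eta$ \emph{sees} $\zeta$. It follows that a connected set lies in the domain of the highest supernode that it meets.

We use the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST}, in the following slightly weakened form; see also~\cite{CF}.

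\begin{Theorem}[\cite{CCLMST}]\label{thm:cop}
For every $\eps>0$, a $K_r$-minor-free graph has an elimination partition in which each supernode $\eta$ has the following properties.
\begin{enumerate}
\item[(a)] It sees at most $r-1$ supernodes.
\item[(b)] There are at most $r$ shortest paths of $G[\dom(\eta)]$, starting at a common vertex $o_\eta$, such that every vertex of $\eta$ is within $d_\eta$-distance $\eps$ of one of them.
\item[(c)] If $\zeta$ is a proper ancestor that $\eta$ does not see, then $d_\zeta(\zeta,\dom(\eta))\ge\eps/r$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lem:poly}
For every $\eps>0$, a $K_r$-minor-free graph has a random partition of rate $O(6^{\log^*r}/\eps)$ into $(O(r^3),4\eps)$-covered sets.
\end{Lemma}

\begin{proof}
Take the partition of Theorem~\ref{thm:cop}, and define
\[
B_\eta=\{v\in\dom(\eta):d_\eta(v,\eta)\le2\eps\},\qquad t_\eta(v)=\big\langle d_G(v,V(G)\setminus B_\eta)/\eps\big\rangle .
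\]
Similar sets and depth functions appear in~\cite{Fil,CF}. Each $t_\eta$ is $(1/\eps)$-Lipschitz and vanishes outside $B_\eta$. Every vertex $v$ has $t_\eta(v)=1$ for some $\eta$: if $\eta$ is the highest supernode meeting the ball of radius $\eps$ around $v$, then this ball lies in $B_\eta$.

Form a digraph $Q$ on the supernodes, with an arc $\eta\to\zeta$ when $\zeta$ is a proper ancestor of $\eta$ and $B_\zeta$ meets $\dom(\eta)$. If $B_\eta$ meets $B_\zeta$, then $\eta$ and $\zeta$ are equal or adjacent. The count in the next claim follows~\cite{CCLMST,Fil}.

\begin{Claim}
The digraph $Q$ satisfies the hypotheses of Lemma~\ref{lem:rank} with $w=r^{4r+2}$.
\end{Claim}

\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacktriangle$}
Suppose that $\eta\to\zeta$ and $\eta\to\zeta'$, with $\zeta'$ higher than $\zeta$. Then $B_{\zeta'}$ meets $\dom(\eta)\subseteq\dom(\zeta)$, so $\zeta\to\zeta'$.

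For an arc $\eta\to\zeta$, take a path of length at most $2\eps$ in $\dom(\zeta)$ from some $v_0\in\dom(\eta)$ to $\zeta$. Put $\zeta_0=\eta$. While $\zeta_i\ne\zeta$, let $v_{i+1}$ be the first vertex of the path outside $\dom(\zeta_i)$, and let $\zeta_{i+1}$ be its supernode. Then $\zeta_i$ sees $\zeta_{i+1}$. By (c), $\zeta_i$ also sees $\zeta_k$ whenever $i<k$ and the subpath from $v_i$ to $v_k$ is shorter than $\eps/r$.

Divide the path into $2r+1$ half-open intervals of length $\eps/r$, and keep the first and last $v_i$ in each. This leads from $\eta$ to $\zeta$ in at most $4r+1$ steps, each from a supernode to one that it sees. By (a), there are at most $r^{4r+2}$ possibilities for $\zeta$.
\end{proof}

Put $h=(2w)^w$. One \emph{trial} consists of the following steps.
\begin{enumerate}
\item Draw $\rk:V(Q)\to[h]$ from Lemma~\ref{lem:rank} with $a=2w$. Call $\eta$ \emph{good} if all its out-neighbors have smaller rank. Each $\eta$ is good with probability at least $1/2$.
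\item Let $T_i(v)=\max\{t_\eta(v):\rk(\eta)>i\}$, where an empty maximum is $0$. Then $T_0=1$ and $T_h=0$. Apply Lemma~\ref{lem:select} to $f_i=\langle4T_i-2\rangle$. The index $\tau=\tau(v)$ satisfies $T_{\tau-1}(v)>1/2$ and $T_\tau(v)<3/4$.
\item Choose a supernode $\eta^+(v)$ of rank at least $\tau(v)$ with $t_{\eta^+(v)}(v)>1/2$. Let $Y(v)$ be its connected component in the subgraph of $Q$ induced by the ranks at least $\tau(v)$, ignoring directions. The \emph{label} of $v$ is $(\tau(v),Y(v))$.
\item Draw $\theta$ uniformly from $(3/4,1)$. \emph{Accept} $v$ if some good supernode $\eta^-(v)$ has $t_{\eta^-(v)}(v)\ge\theta$. In that case $\rk(\eta^-(v))\le\tau(v)$, by step~2.
\end{enumerate}
Each vertex is accepted with probability at least $1/2$. Repeat independent trials. Group the vertices by the first trial that accepts them and by their label in that trial.

We bound the rate of this partition. Let $\|S\|\le\eps/2$. In one trial, both $\tau$ and acceptance are constant on $S$, except with probability $(4\kappa(h)+4)\|S\|/\eps$. If $\tau$ is constant on $S$, then so is the label. Indeed, for $u,v\in S$, the vertex $v$ lies in both $B_{\eta^+(u)}$ and $B_{\eta^+(v)}$, so these two supernodes are equal or adjacent. Trial number $i$ begins with no vertex of $S$ yet accepted with probability at most $2^{1-i}$. Hence $S$ is split with probability at most $(8\kappa(h)+8)\|S\|/\eps$. This bound is trivial for $\|S\|>\eps/2$. Since $\log^*h\le\log^*r+O(1)$, the rate is $O(6^{\log^*r}/\eps)$.

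\begin{Claim}
For each part $P$, there is a set $Z$ of at most $r$ supernodes such that $P\subseteq\bigcup_{\zeta\in Z}B_\zeta$ and $P\subseteq\dom(\zeta)$ for every $\zeta\in Z$.
\end{Claim}

\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacktriangle$}
Let $(\tau,Y)$ be the label of $P$. Since $Y$ is connected in $Q$, it has a member $\eta_0$ that is an ancestor of all the others. Hence $P\subseteq\dom(\eta_0)$. Let $Z$ consist of $\eta_0$ and the supernodes that it sees.

Fix $v\in P$ and write $\eta^-=\eta^-(v)$. The domains of $\eta^-$ and $\eta_0$ both contain $v$, so these supernodes are comparable. Suppose that $\eta^-$ is a proper descendant of $\eta_0$. The set $Y\cup\{\eta^-\}$ is connected in $Q$, because $v\in B_{\eta^-}\cap B_{\eta^+(v)}$. It therefore contains an arc $\eta\to\zeta$ that leaves the subtree of $\eta^-$. Here $\zeta\in Y$ is a proper ancestor of $\eta^-$, and $B_\zeta$ meets $\dom(\eta)\subseteq\dom(\eta^-)$. Thus $\eta^-\to\zeta$. Since $\eta^-$ is good, $\rk(\zeta)<\rk(\eta^-)\le\tau$. This contradicts $\zeta\in Y$.

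So $\eta^-$ is $\eta_0$ or an ancestor of it. Follow a path of length at most $2\eps$ from $v$ to $\eta^-$, and stop as soon as it is in $\eta_0$ or outside $\dom(\eta_0)$. It stops in some $\zeta\in Z$ without having left $\dom(\zeta)$. Hence $v\in B_\zeta$.
\end{proof}

Finally, for each $\zeta\in Z$, cut $P$ by the function $d_\zeta(o_\zeta,\cdot)$ at a randomly shifted copy of $r\eps\mathbb Z$, treating $\infty$ as a separate value. By Observation~\ref{obs}, this adds at most $1/\eps$ to the rate in total.

Consider a resulting part $P'$ and some $\zeta\in Z$. Each vertex of $P'\cap B_\zeta$ is within $d_\zeta$-distance $3\eps$ of a vertex on one of the $r$ paths in (b). The distances of these path vertices from $o_\zeta$ lie in an interval of length $(r+6)\eps$. On each path they are therefore covered by $r+7$ balls of radius $\eps$. So $P'$ is $(r^2(r+7),4\eps)$-covered.
\end{proof}

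\subsection{Reducing the Number of Balls}

The \emph{treedepth} of a graph is the least number of levels in an elimination partition into single vertices.

\begin{Lemma}\label{lem:shrink}
Let $P$ be $(n,R)$-covered, and suppose that every minor of $G$ with at most $n$ vertices has treedepth at most $h$. For every $\eps>0$, $P$ has a random partition of rate $\kappa(h)/\eps$ into $(h,R+\eps)$-covered sets.
\end{Lemma}

\begin{proof}
Let $G'$ be induced by the union of the covering balls. Assign each vertex of $G'$ to its nearest center, breaking ties by a fixed order. The resulting cells are connected, and each lies in a ball of radius $R$. Contracting them gives a minor of $G$. Hence the cells are the supernodes of an elimination partition of $G'$ with at most $h$ levels.

Let $U_i$ be the union of the first $i$ levels, with $U_0=\varnothing$. Apply Lemma~\ref{lem:select} to $f_i(v)=\langle d_{G'}(v,U_i)/\eps\rangle$ for $v\in P$. Since $v\notin U_{\tau(v)-1}$, there is a unique cell $\eta$ at level $\tau(v)$ with $v\in\dom(\eta)$. Group the vertices by this cell. It is constant on any connected set on which $\tau$ is constant, which proves the rate.

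A shortest path of $G'$ from $v$ to $U_{\tau(v)}$ has length less than $\eps$, and it ends in $\eta$ or in an ancestor of $\eta$. So the part is covered by the balls of radius $R+\eps$ around the centers of these at most $h$ cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Plotkin, Rao and Smith~\cite{PRS} proved that an $n$-vertex $K_r$-minor-free graph has a set of $O(r\sqrt{n\log n})$ vertices whose removal leaves components of size at most $2n/3$. By recursion, its treedepth is $O(r\sqrt{n\log n})$. For $n=O(r^3)$, this is at most $\sqrt{n\,n^*}$ for a suitable $n^*=O(r^2\log r)$.

Apply Lemma~\ref{lem:poly}, and then apply Lemma~\ref{lem:shrink} repeatedly, always with a parameter $\eps'$. If $n$ bounds the number of balls, each round replaces $n/n^*$ by its square root. After $J=O(\log\log r)$ rounds, the parts are $(2n^*,(J+4)\eps')$-covered. The total rate is $O(6^{\log^*r}J/\eps')$. Take $\eps'=\eps/(J+4)$, and use $6^{\log^*r}=O(\log\log r)$.

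A graph of treewidth at most $t$ is $K_{t+2}$-minor-free. Its $n$-vertex minors have balanced separators of size $t+1$, and hence treedepth $O(t\log n)$. So Lemma~\ref{lem:poly} and one round of Lemma~\ref{lem:shrink} suffice.
\end{proof}

\section{$(2-o(1))\ln N$ Lower Bound for Vertex Capacities}\label{sec:lower}

A graph with at most $N/4$ edges and no isolated vertices belongs to all four classes. Hence the following result completes the proof of Theorem~\ref{thm:vertex}.

\begin{Theorem}\label{thm:lower}
For every $\xi>0$ and all large $m$, there is a vertex-capacitated instance with at most $m$ edges and gap at least $(2-\xi)\ln m$. Its graph has padding parameter at least $(4-2\xi)\ln m$.
\end{Theorem}

We fix $0<\delta<1/10$ and an integer $j\ge2$, and put $K=1+\delta$. We then fix an integer $q$ that is large in terms of $\delta$ and $j$. Last, we let an integer $M$ tend to infinity. All edges in this section have length $1$.

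\subsection{The Base Graph}

Put $p=\delta/(2j^2)$ and $s=\lceil\ln^2q\rceil$. For a graph $\Gamma$ on $[q]$, write $a\approx b$ if $a$ and $b$ are equal or adjacent. Let $X\subseteq[q]^j$ be the set of ordered $j$-cliques of $\Gamma$. We choose $\Gamma$ so that
\begin{enumerate}
\item[($\Gamma$1)] $|X|\ge\frac12p^{\binom j2}q^j$;
\item[($\Gamma$2)] for all $S,T\subseteq[q]$ of size $s$, at most $2ps^2$ pairs $(a,b)\in S\times T$ have $a\approx b$.
\end{enumerate}
The random graph $G(q,p)$ has both properties with probability tending to $1$. The first is the usual concentration of clique counts. The count in the second has mean at most $ps^2+s$, and is a sum of at most $s^2$ independent variables in $[0,2]$. By Hoeffding's inequality it exceeds $2ps^2$ with probability at most $e^{-p^2s^2/8}$. There are only $q^{2s}$ choices of $S$ and $T$.

A \emph{line in direction $i$} is a tuple obtained from some $x\in X$ by replacing its $i$-th entry with the symbol $*$. Put
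\[
L=\Big\lfloor\frac{\ln(q/\ln^3q)}{\ln K}\Big\rfloor,\qquad D_0=2L(2j-1).
\]
The \emph{base graph} $H$ has a vertex for each tuple in $X$ and a vertex for each line. Each tuple is joined to each of its $j$ lines by a new path with $L$ edges. For large $q$,
\begin{equation}\label{eq:params}
|V(H)|\le q^j(1+jL)\le q^{j+1},\qquad K^L\le\frac{q}{\ln^3q},\qquad \delta L\ge(1-\delta)\ln q .
\end{equation}
Let $\mu$ be the probability measure on $V(H)$ that spreads mass $1-\delta$ uniformly over $X$, mass $\delta/2$ uniformly over the lines, and mass $\delta/2$ uniformly over the remaining vertices.

\begin{Lemma}\label{lem:far}
If $x,y\in X$ and $x_i\not\approx y_k$ for all $i,k$, then $d_H(x,y)\ge D_0$.
\end{Lemma}

\begin{proof}
A path from $x$ to $y$ is a sequence of moves between cliques. Each move has length $2L$ and replaces one entry. No clique contains both an entry of $x$ and an entry of $y$. After $j-1$ moves the current clique still contains an entry of $x$, so it contains no entry of $y$. At least $j$ further moves are needed.
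\end{proof}

\begin{Definition}
For $e\ge0$, a probability measure $\nu$ on $V(H)$ is \emph{$e$-smooth} if
\[
\frac{\nu(u)}{\mu(u)}\le K\,\frac{\nu(v)+e}{\mu(v)}\qquad\text{for every ordered pair $(u,v)$ of adjacent vertices.}
\]
\end{Definition}

\begin{Lemma}\label{lem:smooth}
There is $e_0>0$ such that two independent samples $u,v$ from any $e_0$-smooth measure $\nu$ satisfy
\[
\Pr[d_H(u,v)\ge D_0]\ \ge\ 1-\tfrac32\delta-2\nu(V(H)\setminus X).
\]
\end{Lemma}

\begin{proof}
Both sides are continuous in $\nu$. By compactness, it suffices to prove the bound for $0$-smooth measures, with $\delta$ in place of $\frac32\delta$.

Let $\ell$ be a line of $x\in X$. There are at most $jq^{j-1}$ lines. Smoothness along the path from $x$ to $\ell$, together with ($\Gamma$1), gives for large $q$
\[
\nu(x)\le K^L\frac{\mu(x)}{\mu(\ell)}\,\nu(\ell)\le\frac q{\ln^3q}\cdot\frac{2jq^{j-1}}{\delta|X|}\,\nu(\ell)\le\frac{\nu(\ell)}s .
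\]
The tuples with $x_i=a$ have distinct lines in direction $i$. Summing over them yields
\[
\pi_i(a):=\nu\{x\in X:x_i=a\}\le1/s .
\]
Since $\pi_i$ has total mass at most $1$, it is dominated by a convex combination of uniform distributions on sets of size $s$. By ($\Gamma$2), $\sum_{a\approx b}\pi_i(a)\pi_k(b)\le2p$ for all $i,k$. Thus, except with probability $2\nu(V(H)\setminus X)+2pj^2$, both samples lie in $X$ and satisfy the hypothesis of Lemma~\ref{lem:far}. Finally, $2pj^2=\delta$.
\end{proof}

\subsection{Expansion in a High Cartesian Power}

Give $\Omega=V(H)^M$ the distance $d(y,z)=\sum_id_H(y_i,z_i)$ and the product measure, which we also call $\mu$. For $A\subseteq\Omega$, put $A^+=\{y\in\Omega:d(y,A)\le1\}$. Let $\Omega_0$ consist of the points with at most $2\delta M$ coordinates outside $X$. By the law of large numbers, $\mu(\Omega_0)\to1$. Put
\[
D=(1-6\delta)MD_0 .
\]
Isoperimetry in high powers was studied by Alon, Boppana and Spencer~\cite{ABS} for neighborhoods of large radius. We need radius one. To get it we pass to a subset of least expansion, as in proofs of Pl\"unnecke's inequality~\cite{Pet}.

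\begin{Lemma}\label{lem:expand}
For large $M$, every $A\subseteq\Omega_0$ of diameter less than $D$ satisfies $\mu(A^+)\ge K\mu(A)$.
\end{Lemma}

\begin{proof}
Suppose not. Replace $A$ by a nonempty subset that minimizes $\mu(A^+)/\mu(A)$. This ratio is still below $K$. By minimality, every $B\subseteq A$ satisfies
\[
\frac{\mu(B^+)}{\mu(A^+)}\ge\frac{\mu(B)}{\mu(A)} .
\]
The weighted form of Hall's theorem now gives a coupling of $Z\sim\mu(\cdot\mid A)$ and $Y\sim\mu(\cdot\mid A^+)$ with $d(Y,Z)\le1$. Let $\nu_i$ be the law of $Z_i$, and put $e_i=\Pr[Y_i\ne Z_i]$. The two points differ in at most one coordinate, so $\sum_ie_i\le1$.

We claim that $\nu_i$ is $e_i$-smooth. Let $uv$ be an edge of $H$. Changing coordinate $i$ from $u$ to $v$ maps $\{z\in A:z_i=u\}$ injectively into $\{y\in A^+:y_i=v\}$, and multiplies measure by $\mu(v)/\mu(u)$. Therefore
\[
\mu(A)\,\nu_i(u)\,\frac{\mu(v)}{\mu(u)}\ \le\ \mu(A^+)\Pr[Y_i=v]\ \le\ K\mu(A)\big(\nu_i(v)+e_i\big),
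\]
which proves the claim.

So Lemma~\ref{lem:smooth} applies to all but at most $1/e_0$ of the $\nu_i$. Also $\sum_i\nu_i(V(H)\setminus X)\le2\delta M$, because $A\subseteq\Omega_0$. If $Z'$ is an independent copy of $Z$, then for large $M$
\[
\sum_i\Pr[d_H(Z_i,Z_i')\ge D_0]\ \ge\ \big(1-\tfrac32\delta\big)\big(M-1/e_0\big)-4\delta M\ \ge\ (1-6\delta)M .
\]
Hence two points of $A$ are at distance at least $D$, a contradiction.
\end{proof}

\subsection{The Multicut Instance}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We build a bipartite graph $G$. One side has a \emph{site} of capacity $1$ for each $y\in\Omega_0^+$. The other has a \emph{gate} of capacity $\mu(z)$ for each $z\in\Omega_0$. Gate $z$ is adjacent to site $y$ when $d(y,z)\le1$. The source-sink pairs are all pairs of sites $y,y'$ with $d(y,y')\ge D$.

Every source-sink path passes through at least $D/2$ gates. So giving each gate the value $2/D$ is feasible for~\eqref{eq:lp}, and $\OPT_{LP}\le2/D$.

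Let $F$ be a multicut with $c(F)<1$. It contains no site. For a component $C$ of $G-F$, let $A_C\subseteq\Omega_0$ be its set of gates. All sites in $A_C^+$ belong to $C$, so the sets $A_C^+$ are pairwise disjoint. Since $A_C\subseteq A_C^+$ and $C$ contains no source-sink pair, $A_C$ has diameter less than $D$. Lemma~\ref{lem:expand} gives
\[
1\ \ge\ \sum_C\mu(A_C^+)\ \ge\ K\sum_C\mu(A_C)\ =\ K\big(\mu(\Omega_0)-c(F)\big).
\]
Thus $\OPT_{IP}\ge\mu(\Omega_0)-1/K=\delta/(1+\delta)-o(1)$.

By~\eqref{eq:params}, $G$ has at most $Mq^{(j+1)(M+1)}$ edges. Given $m$, take the largest $M$ for which this number is at most $m$. Then $\ln m=(1+o(1))(j+1)M\ln q$. Using~\eqref{eq:params} again, the gap is at least
\[
\frac D2\,\OPT_{IP}\ \ge\ \Big(\frac{(1-6\delta)(1-\delta)}{1+\delta}\cdot\frac{2j-1}{j+1}-o(1)\Big)\ln m .
\]
The constant exceeds $2-\xi/2$ when $\delta$ is small and $j$ is large.

For the padding parameter, take $\Delta=D-1$. Source-sink pairs are at distance at least $D$ in $G$, so a partition into sets of diameter at most $\Delta$ separates them. The gates whose unit ball is split then form a multicut, of expected capacity at most $\beta/\Delta$. Hence $\beta\ge(D-1)\OPT_{IP}\ge(4-2\xi)\ln m$ for large $m$.
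\end{proof}

\section{A Lower Bound for Edge Capacities}\label{sec:edge}

We use the familiar argument with graphs of large girth. A random lift~\cite{AL} supplies pairs whose distance is at least the full girth.

\begin{Lemma}\label{lem:girth}
For every $0<\xi<1/2$ there is an integer $\Lambda$ with the following property. If some cubic graph $H$ on $n$ vertices has girth $\gamma\ge\log_2n$, then some edge-capacitated instance on a cubic graph with $\Lambda n$ vertices has gap at least $(1-2\xi)\gamma/3$.
\end{Lemma}

\begin{proof}
Choose $\Lambda$ with $\Lambda^\xi\ge324$. Form $G$ by replacing each vertex of $H$ with a fiber of $\Lambda$ vertices, and each edge with an independent uniform perfect matching between its two fibers. A \emph{copy} of a subgraph of $H$ is a choice of one vertex in each of its fibers such that all of its edges are present.

Call a connected subgraph of $H$ on $s$ vertices \emph{dense} if it has at least $(1+\xi)s$ edges. It then contains a cycle, so $s\ge\log_2n$. Its expected number of copies is at most $\Lambda^{-\xi s}$. There are at most $81^sn$ connected subgraphs on $s$ vertices, since each is traced by a walk of length at most $3s$. The expected number of copies of dense subgraphs is therefore at most $\sum_{s\ge\log_2n}4^{-s}n<1$. Fix $G$ with no such copy.

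Use unit capacities, and let every two vertices of a common fiber be a source-sink pair. A source-sink path projects to a non-backtracking walk of $H$ with equal ends, so it has at least $\gamma$ edges. Thus $\OPT_{LP}\le3\Lambda n/(2\gamma)$. After a multicut is deleted, each component meets each fiber at most once, so it is a copy of a subgraph that is not dense. At most $(1+\xi)\Lambda n$ edges remain. Hence $\OPT_{IP}\ge(\frac12-\xi)\Lambda n$.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{thm:edge}]
Weiss~\cite{Weiss} proved that the bipartite sextet graphs, which are cubic, have girth at least $(\frac43-o(1))\log_2n$. Their orders are given by polynomials in a prime that ranges over fixed residue classes modulo $16$. So for fixed $\xi$ and every large $N$, one of them has $n=N^{1-o(1)}$ and $3\Lambda n/2\le N/4$. Lemma~\ref{lem:girth} gives $\alpha_e\ge(1-2\xi)(\frac49-o(1))\log_2N$, and we let $\xi\to0$.

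Now suppose that $\alpha_e\le(c+o(1))\ln N$ in one of the classes. By Lemma~\ref{lem:girth}, every cubic graph on $n$ vertices has girth at most $(\max\{1,3c\ln2\}+o(1))\log_2n$. This constant is below $2$ when $c<2/(3\ln2)$.
\end{proof}

\section{Conclusions and Future Work}

We determined the leading constants of the vertex-capacitated multiflow-multicut gap and of the padding parameter, for general graphs and for graphs of large treewidth, genus or excluded minor. To first order, $K_r$-minor-free graphs are exactly as hard as graphs with $r^2$ edges. We also showed that the edge gap is asymptotically at most half the vertex gap.

Three questions remain open. First, the leading constant for edge capacities is only confined to $[0.641,1]$. Second, the instances of Section~\ref{sec:lower} may have quadratically many pairs. In terms of the number $k$ of pairs, rather than terminals, our results place the vertex gap between $(1-o(1))\ln k$ and $(2+o(1))\ln k$. Third, our bounds are asymptotic, so they do not settle the exact gaps of cactus, series-parallel and planar graphs asked for in~\cite{KK}.

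\end{document}
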